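\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title{Completeness of Darboux transformations and localized solutions of nonlocal Hirota and Maxwell-Bloch equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine all exponentially localized solutions, with population inversion not identically zero, of the two nonlocal Hirota and Maxwell-Bloch (NH-MB) systems introduced by An, Li and Zhang. We first prove that the Darboux transformation is complete: each such solution is an $n$-fold transform of the seed with zero field, provided that multiple eigenvalues are allowed. Then we show that the $PT$-symmetric system, whose inversion is real, is rigid. Apart from two explicit families of parameters, its only solution of this kind with a nonzero field is a single soliton. In the two exceptional families, multi-solitons of every order exist and we classify them. Finally, we classify the localized solutions of the reverse space-time system and obtain globally smooth multi-solitons of every order.
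\end{abstract}

\tableofcontents

\section{Introduction}

Many integrable equations are reductions of the AKNS system, whose spectral problem contains two independent potentials $q$ and $r$ \cite{AKNS}. The classical choice $r=\pm q^{*}$ is local. In 2013, Ablowitz and Musslimani observed that $r$ can also be tied to the value of $q$ at a reflected point \cite{AM13}, and later they listed further reductions of this kind \cite{AM17}. Large families of solutions are now known. Yang obtained the $N$-solitons of three nonlocal nonlinear Schr\"odinger (NLS) equations \cite{Yang}, and Chen, Deng, Lou and Zhang obtained double Wronskian solutions of the nonlocal AKNS hierarchies \cite{CDLZ}. Nonlocal Hirota equations were introduced by Cen, Correa and Fring \cite{CCF}, and their multi-solitons were derived from a Riemann-Hilbert problem in \cite{ZZZX}.

The Hirota and Maxwell-Bloch (H-MB) system couples an optical field $E$ to the polarization $p$ and the real population inversion $\eta$ of a two-level medium \cite{PN}. Its Darboux transformation can be found in \cite{LHP}. In 2021, An, Li and Zhang \cite{ALZ} derived two nonlocal versions, the $PT$-symmetric and the reverse space-time NH-MB systems. For the first, they wrote down an $n$-fold Darboux matrix and computed one-fold solutions under certain constraints on the eigenvalue. For the second, the seeds they tried produced only exponential functions.

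These constructions leave two questions. The first is whether there are localized solutions which the Darboux transformation misses. The second is which of the $n$-fold transforms really solve the nonlocal systems. This is delicate in the $PT$-symmetric case, because the Darboux transformation preserves the relation $\eta(x,t)=-\eta^{*}(-x,t)$ but need not keep $\eta$ real.

Here we answer both questions for solutions whose field decays exponentially in $t$ and whose inversion is not identically zero. We make no assumption on the spectrum, on the behavior of $p$ and $\eta$ at infinity, or on the size of the solution.
\begin{itemize}
\item Every such solution is an $n$-fold Darboux transform of a seed $E=p=0$, $\eta=\eta_0(x)$ (Theorem~\ref{complete}). This holds before any reduction, and so also for the local system.
\item Let $i\varepsilon_1$ and $i\varepsilon_2$ be the second and third order dispersion coefficients of the $PT$-symmetric system, and let $\omega$ be the frequency. If $\varepsilon_2\neq0$ or $\varepsilon_1\omega\neq0$, then the only solution with $E\not\equiv0$ is a single focusing soliton. For all remaining parameters there are multi-solitons of every order, and we list them (Theorem~\ref{main}).
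\item The solutions of the reverse space-time system are parametrized by an even function $\eta_0$, eigenvalues with multiplicities, and one sign for each eigenvalue (Theorem~\ref{rst}).
\end{itemize}

Several of our tools are known. The polynomial Darboux matrix is classical \cite{NM}, and the sign condition in the third result is due to Yang in the case of simple eigenvalues of the reverse space-time NLS equation \cite[Theorem 3]{Yang}. Comparing the analyticity of scattering data with their evolution is a known way to prove unique continuation, for example for the KdV equation \cite{Zhang} and the Toda lattice \cite{ART}. For the local sharp-line Maxwell-Bloch system, Li and Miller showed that solutions without solitons generically decay slowly \cite{LM}, and Li studied the general solitons \cite{Li}. The completeness theorem and the classification of the solutions with real inversion are, to our knowledge, new. The latter rests on comparing the two tails $t\to\pm\infty$ of $\eta$.

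Section 2 recalls the zero curvature equation and the two reductions. In section 3, we construct the Darboux transformation with multiple eigenvalues and prove its completeness. Sections 4 and 5 treat the $PT$-symmetric and the reverse space-time systems, and section 6 contains the conclusions.

\section{Zero curvature equation}

Let $\alpha,\beta\in\mathbb{C}$ and $\omega\in\R$. Both nonlocal systems are reductions of
\begin{equation}\label{sys}
\begin{cases}
q_x=\beta(q_{ttt}-6qrq_t)+\frac{i}{2}\alpha(q_{tt}-2q^2r)+2u,\\[2pt]
r_x=\beta(r_{ttt}-6qrr_t)-\frac{i}{2}\alpha(r_{tt}-2qr^2)-2v,\\[2pt]
u_t=2q\eta+2i\omega u,\qquad v_t=-2r\eta-2i\omega v,\qquad \eta_t=ur-vq.
\end{cases}
\end{equation}
This is the compatibility condition $M_x-N_t+[M,N]=0$ of the linear problems \cite[Section 2]{ALZ}
\begin{equation}\label{lax}
\varphi_t=M\varphi,\quad \varphi_x=N\varphi,\qquad M=-i\lambda\sigma_3+Q,\quad N=N^{+}+\frac{i}{\lambda+\omega}N_{-1},
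\end{equation}
where
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\r&0\end{pmatrix},\qquad
N_{-1}=\begin{pmatrix}\eta&-u\\-v&-\eta\end{pmatrix},
\]
and the traceless matrix $N^{+}$ has the entries
\begin{align*}
N^{+}_{11}&=\Omega(\lambda)+2i\beta qr\lambda+\beta(qr_t-rq_t)-\tfrac{i}{2}\alpha qr,
\qquad \Omega(\lambda)=4i\beta\lambda^3-i\alpha\lambda^2,\\
N^{+}_{12}&=-4\beta q\lambda^2+(\alpha q-2i\beta q_t)\lambda+\beta(q_{tt}-2q^2r)+\tfrac{i}{2}\alpha q_t,\\
N^{+}_{21}&=-4\beta r\lambda^2+(\alpha r+2i\beta r_t)\lambda+\beta(r_{tt}-2qr^2)-\tfrac{i}{2}\alpha r_t.
\end{align*}
All solutions are smooth on a strip $\I\times\R$, where $x\in\I=(-L,L)$ and $0<L\le\infty$.

\subsection{Nonlocal H-MB systems}

We put $q=E$ and $u=\sigma p$ with $\sigma=\pm1$.

\medskip\noindent
\textbf{$PT$-symmetry.} Take $\alpha=i\varepsilon_1$, $\beta=i\varepsilon_2$ with $\varepsilon_1,\varepsilon_2\in\R$, and
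\begin{equation}\label{PT}
r(x,t)=\sigma q^{*}(-x,t),\qquad v(x,t)=\sigma u^{*}(-x,t),\qquad \eta(x,t)=-\eta^{*}(-x,t).
\end{equation}
Then $\Omega(\lambda)=-4\varepsilon_2\lambda^3+\varepsilon_1\lambda^2$ has real coefficients, and \eqref{sys} becomes
\begin{equation}\label{PTsys}
\begin{cases}
E_x=i\varepsilon_2\big(E_{ttt}-6\sigma EE^{*}(-x,t)E_t\big)-\frac{\varepsilon_1}{2}\big(E_{tt}-2\sigma E^2E^{*}(-x,t)\big)+2\sigma p,\\[2pt]
p_t=2\sigma E\eta+2i\omega p,\\[2pt]
\eta_t=pE^{*}(-x,t)-p^{*}(-x,t)E.
\end{cases}
\end{equation}
Following \cite{ALZ}, the \emph{$PT$-symmetric NH-MB system} is \eqref{PTsys} with $\eta$ real, so that $\eta(x,t)=-\eta(-x,t)$. If only \eqref{PT} is imposed, we speak of its \emph{complex extension}.

\medskip\noindent
\textbf{Reverse space-time symmetry.} For arbitrary $\alpha,\beta\in\mathbb{C}$, the \emph{reverse space-time NH-MB system} is \eqref{sys} with
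\begin{equation}\label{RST}
r(x,t)=\sigma q(-x,-t),\qquad v(x,t)=\sigma u(-x,-t),\qquad \eta(x,t)=\eta(-x,-t).
\end{equation}

\subsection{Localized solutions}

\begin{definition}
A solution of \eqref{sys} is \emph{localized} if for each compact interval $\I'\subset\I$ there are $C,\delta>0$ such that $|\partial_t^jq|+|\partial_t^jr|\le Ce^{-\delta|t|}$ on $\I'\times\R$ for $j=0,1,2$.
\end{definition}

For the nonlocal systems this is a condition on $E$ alone. It already controls the medium.

\begin{lemma}\label{medium}
For a localized solution there are continuous functions $\eta_\pm(x)$ such that $u$, $v$ and $\eta-\eta_\pm$ are $O(e^{-\delta|t|})$ as $t\to\pm\infty$, uniformly on $\I'$. If $\eta\not\equiv0$, then $\eta_+\not\equiv0$.
\end{lemma}

\begin{proof}
The vector $W=(ue^{-2i\omega t},ve^{2i\omega t},\eta)$ solves a homogeneous linear equation in $t$ whose coefficients are $O(e^{-\delta|t|})$. By Gronwall's inequality it has continuous limits $(u_\pm,v_\pm,\eta_\pm)$, attained with error $O(e^{-\delta|t|})$, and such a limit vanishes at $x$ only if $W(x,\cdot)\equiv0$. Multiply the first equation of \eqref{sys} by $e^{-2i\omega t}$, integrate over $[x_1,x_2]\times[s,s+1]$, and integrate the term $q_{ttt}$ by parts once. Letting $s\to\pm\infty$, we get $\int_{x_1}^{x_2}u_\pm\,dx=0$. Hence $u_\pm=0$, and similarly $v_\pm=0$.
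\end{proof}

\section{Darboux transformation and its completeness}

Let $\eta_0(x)$ be a smooth complex function, which we call the \emph{profile}. The seed $q=r=u=v=0$, $\eta=\eta_0$ has the fundamental solution $e^{\theta\sigma_3}$, where
\begin{equation}\label{theta}
\theta=-i\lambda t+\Theta,\qquad \Theta=\Omega(\lambda)x+\frac{iX(x)}{\lambda+\omega},\qquad X(x)=\int_0^x\eta_0(s)\,ds.
\end{equation}

\begin{definition}
\emph{Darboux data of order $n\geq0$} consist of distinct non-real eigenvalues $\zeta_j$, multiplicities $m_j\ge1$, and holomorphic germs $c_j(\lambda)$ at $\zeta_j$ with $c_j(\zeta_j)\ne0$, taken modulo $(\lambda-\zeta_j)^{m_j}$. The multiplicities add up to $n$ in the upper half-plane and to $n$ in the lower half-plane. We write
\[
A(\lambda)=\prod_{\Im\zeta_j>0}(\lambda-\zeta_j)^{m_j},\qquad B(\lambda)=\prod_{\Im\zeta_j<0}(\lambda-\zeta_j)^{m_j}.
\]
\end{definition}

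The Darboux matrix $T=\lambda^nI+T^{(1)}\lambda^{n-1}+\dots+T^{(n)}$ is defined by requiring that the columns of $\Psi=(\Psi_1,\Psi_2)=Te^{\theta\sigma_3}$ satisfy
\begin{equation}\label{cond}
\Psi_1-c_j\Psi_2=O\big((\lambda-\zeta_j)^{m_j}\big)\qquad\text{for all }j.
\end{equation}
For each row of $T$ these are $2n$ linear equations, with the determinant
\[
\Delta(x,t)=\det\Big[\partial_\lambda^s\big(e^{\theta},\,-c_je^{-\theta},\,\dots,\,\lambda^{n-1}e^{\theta},\,-\lambda^{n-1}c_je^{-\theta}\big)\big|_{\lambda=\zeta_j}\Big]_{j,\ 0\le s<m_j}.
\]
When all $m_j=1$, Cramer's rule gives the determinant representation used in \cite{ALZ}. Where $\Delta\neq0$, the monic polynomial $\det T$ has degree $2n$ and is divisible by $AB$, so $\det T=AB$. With $\Gamma=T\sigma_3T^{-1}$, the new potentials are
\begin{equation}\label{new}
q=2iT^{(1)}_{12},\qquad r=-2iT^{(1)}_{21},\qquad N_{-1}=\eta_0\,\Gamma|_{\lambda=-\omega}.
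\end{equation}

It is useful to introduce $G=(G_1,G_2)=T\diag(A,B)^{-1}$ and $\widetilde G=T\diag(B,A)^{-1}$. Then
\begin{equation}\label{y}
\eta=\eta_0\,y,\qquad y=1+2G_{12}G_{21}|_{\lambda=-\omega}=1+2\widetilde G_{12}\widetilde G_{21}|_{\lambda=-\omega}.
\end{equation}
Put $w_j=c_je^{-2\theta}B/A$ if $\Im\zeta_j>0$, and $w_j=c_j^{-1}e^{2\theta}A/B$ if $\Im\zeta_j<0$. The conditions \eqref{cond} prescribe the principal parts of $G$, and they are equivalent to
\begin{equation}\label{G}
G_1(\lambda)=\binom10+\sum_{\Im\zeta_j>0}\Res_{\zeta=\zeta_j}\frac{w_j(\zeta)G_2(\zeta)}{\lambda-\zeta},\qquad
G_2(\lambda)=\binom01+\sum_{\Im\zeta_j<0}\Res_{\zeta=\zeta_j}\frac{w_j(\zeta)G_1(\zeta)}{\lambda-\zeta}.
\end{equation}
The matrix $\widetilde G$ satisfies the same equations with the two columns interchanged and with $c_je^{-2\theta}$ replaced by its reciprocal.

\subsection{One-fold Darboux transformation}

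Let $n=1$, with the upper eigenvalue $\lambda_1$ and the lower eigenvalue $\mu_1$. Put
\[
U=c_1e^{-2\theta(\lambda_1)},\quad V=c_2^{-1}e^{2\theta(\mu_1)},\quad UV=-e^{-2F},\quad \rho=\lambda_1-\mu_1,\quad k=\lambda_1+\omega,\quad l=\mu_1+\omega.
\]
Eq.~\eqref{G} gives $G_1(\mu_1)=(1,-U)^{\mathrm T}/(1-UV)$ and $G_2(\lambda_1)=(-V,1)^{\mathrm T}/(1-UV)$. Therefore
\begin{equation}\label{one}
\begin{gathered}
q=-i\rho Ve^{F}\sech F,\qquad r=-i\rho Ue^{F}\sech F,\\
u=\frac{i\eta_0(k+l+\rho\tanh F)}{2kl}\,q,\qquad \eta=\eta_0\Big(1+\frac{\rho^2\sech^2F}{2kl}\Big).
\end{gathered}
\end{equation}

\subsection{$N$-fold Darboux transformation}

We first describe the tails. To do so, we replace $\Theta$ by $\Omega(\lambda)z+iX/(\lambda+\omega)$ with independent variables $z$ and $X$, and denote the resulting function \eqref{y} by $Y(z,X,t)$. It is holomorphic wherever $\Delta\ne0$, and $y(x,t)=Y(x,X(x),t)$.

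\begin{lemma}\label{tail}
Locally uniformly in $(z,X)$, we have $\Delta\neq0$ for large $|t|$. Moreover, $G\to I$ as $t\to+\infty$ and $\widetilde G\to I$ as $t\to-\infty$, exponentially fast and together with all $t$-derivatives. As $t\to\pm\infty$ there is an asymptotic expansion
\begin{equation}\label{exp}
Y\sim1+2f^\pm g^\pm+\sum_{d\ge2}(\text{terms of order }d),
\end{equation}
\[
f^\pm=\sum_{\Im\zeta_j>0}\Res_{\zeta=\zeta_j}\frac{h_j^\pm(\zeta)e^{\mp2\theta(\zeta)}}{(\zeta-\zeta_j)^{m_j}},\qquad
g^\pm=\sum_{\Im\zeta_j<0}\Res_{\zeta=\zeta_j}\frac{h_j^\pm(\zeta)e^{\pm2\theta(\zeta)}}{(\zeta-\zeta_j)^{m_j}},
\]
where $h_j^\pm$ is holomorphic and nonzero at $\zeta_j$, and independent of $z,X,t$. A term of order $d$ involves $d$ upper eigenvalues $\lambda_{(s)}$ and $d$ lower eigenvalues $\mu_{(s)}$, with repetitions allowed. It equals a polynomial in $z,X,t$ times
\[
\exp\Big(\mp2\sum_{s=1}^d\big(\theta(\lambda_{(s)})-\theta(\mu_{(s)})\big)\Big),
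\]
and the polynomial is constant if these eigenvalues are simple.
\end{lemma}

\begin{proof}
Eq.~\eqref{G} is a finite linear system for the first $m_j$ Taylor coefficients of $G_2$ at the upper eigenvalues and of $G_1$ at the lower ones. Its matrix differs from the identity by polynomials in $z,X,t$ multiplied by $e^{-2\theta(\zeta_j)}$ (upper) or $e^{2\theta(\zeta_j)}$ (lower). These decay exponentially as $t\to+\infty$, so the system is uniquely solved by its Neumann series. Upper and lower eigenvalues alternate in each term. The terms of $G_{21}$ have one more upper than lower factor, and those of $G_{12}$ have one more lower factor. At $\lambda=-\omega$ their first terms are $f^+$ and $g^+$, with
\[
h_j^+(\zeta)e^{\mp2\theta(\zeta)}=-\frac{(\zeta-\zeta_j)^{m_j}w_j(\zeta)}{\zeta+\omega}\qquad\text{for }\pm\Im\zeta_j>0.
\]
Now \eqref{y} gives \eqref{exp}. For $t\to-\infty$ we argue in the same way with $\widetilde G$.
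\end{proof}

\begin{theorem}\label{darboux}
If $\Delta\ne0$ on $\I\times\R$, then \eqref{new} is a localized solution of \eqref{sys}, with $\eta_\pm=\eta_0$. If $\Delta(0,t)\neq0$ for all $t\in\R$, then $\Delta\neq0$ on some strip around $x=0$.
\end{theorem}

\begin{proof}
By \eqref{cond} and $\det\Psi=AB$, near $\zeta_j$ we can write
\[
\Psi=H\begin{pmatrix}(\lambda-\zeta_j)^{m_j}&0\\c_j&1\end{pmatrix}
\]
with $H$ holomorphic and invertible. The second factor does not depend on $x$ or $t$. Hence
\[
\Psi_t\Psi^{-1}=T_tT^{-1}-i\lambda\Gamma,\qquad
\Psi_x\Psi^{-1}=T_xT^{-1}+\Big(\Omega+\frac{i\eta_0}{\lambda+\omega}\Big)\Gamma
\]
have no poles at the eigenvalues. By Liouville's theorem, the first matrix is $M$, and the second is the polynomial part of $\Omega\Gamma$ plus $iN_{-1}/(\lambda+\omega)$. The relations $\Gamma_t=[M,\Gamma]$, $\Gamma^2=I$ and $\Gamma=\sigma_3+O(\lambda^{-1})$ determine the expansion of $\Gamma$ at infinity by the AKNS recursion, which identifies this polynomial part with $N^+$. Thus $\Psi$ solves \eqref{lax}, and \eqref{sys} follows. The other assertions follow from Lemma~\ref{tail} and the continuity of $\Delta$.
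\end{proof}

The next lemma will provide solutions without singularities.

\begin{lemma}\label{positive}
Let $\omega=0$, let $\eta_0$ be real, and let $\Omega$ be real on the imaginary axis. Suppose that the eigenvalues are simple and equal to $i\nu_1,\dots,i\nu_n$, $-i\nu'_1,\dots,-i\nu'_n$ with $\nu_j,\nu_j'>0$, and that all $c_j$ are real. Then each $\Res_{\zeta_j}w_j$ is purely imaginary, with a sign which is independent of $(x,t)$ and is reversed by $c_j\to-c_j$. If all these residues lie in $i\R_{+}$, then $\Delta\neq0$ everywhere.
\end{lemma}

\begin{proof}
At the eigenvalues $\theta$ is real, while $B/A'$ (upper) and $A/B'$ (lower) are purely imaginary. This proves the first claim. Let $iD$ and $iD'$ be the diagonal matrices of the upper and lower residues, and let $C_{jl}=1/(\nu_j+\nu'_l)$. Eliminating $G_1$ from \eqref{G} leaves a system with the matrix $I+CD'C^{\mathrm T}D$. If $D,D'>0$, this is similar to the positive definite matrix $I+D^{1/2}CD'C^{\mathrm T}D^{1/2}$.
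\end{proof}

\subsection{Completeness}

We use the following standard facts about the problem $\varphi_t=M\varphi$ with $q,r\in L^1(\R)$ \cite{AKNS,APT}. For real $\lambda$ there are Jost matrices $J_\pm=(J_{\pm,1},J_{\pm,2})$ with $J_\pm e^{i\lambda t\sigma_3}\to I$ as $t\to\pm\infty$, and $J_-=J_+s(\lambda)$ with $\det s=1$. The functions $J_{-,1}e^{i\lambda t}$, $J_{+,2}e^{-i\lambda t}$ and $s_{11}$ extend holomorphically to the upper half-plane. The functions $J_{+,1}e^{i\lambda t}$, $J_{-,2}e^{-i\lambda t}$ and $s_{22}$ extend to the lower half-plane. As $\lambda\to\infty$ in the closed half-plane, each triple tends to $(1,0)^{\mathrm T}$, $(0,1)^{\mathrm T}$ and $1$. If $q,r=O(e^{-\delta|t|})$, then $J_\pm$ and $s$ are also holomorphic for $|\Im\lambda|<\delta/2$.

\begin{theorem}\label{complete}
Every localized solution of \eqref{sys} with $\eta\not\equiv0$ has the form \eqref{new}, with $\Delta\ne0$ on $\I\times\R$, for a unique profile $\eta_0\not\equiv0$ and unique Darboux data. The data are determined by $q(0,\cdot)$ and $r(0,\cdot)$.
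\end{theorem}

\begin{proof}
\emph{Step 1: the reflection vanishes.} Let $X_\pm=\int_0^x\eta_\pm\,ds$, and define $\Theta_\pm$ from $X_\pm$ as in \eqref{theta}. For real $\lambda\neq-\omega$, let $\Phi$ be a common fundamental solution of \eqref{lax}, and put $Z=e^{i\lambda t\sigma_3}\Phi$. As $t\to\pm\infty$, the matrix $Z$ converges locally uniformly in $x$ to an invertible matrix $Z_\pm(x)$. By Lemma~\ref{medium},
\[
Z_xZ^{-1}=e^{i\lambda t\sigma_3}Ne^{-i\lambda t\sigma_3}\longrightarrow\Big(\Omega+\frac{i\eta_\pm}{\lambda+\omega}\Big)\sigma_3
\]
locally uniformly. Hence $Z_\pm(x)=e^{\Theta_\pm\sigma_3}Z_\pm(0)$. Since $J_\pm=\Phi Z_\pm^{-1}$, the matrices $J_\pm e^{\Theta_\pm\sigma_3}$ solve both equations \eqref{lax}, and
\begin{equation}\label{evol}
s(x,\lambda)=e^{\Theta_+\sigma_3}s(0,\lambda)e^{-\Theta_-\sigma_3}.
\end{equation}
Both $s(x,\cdot)$ and $s(0,\cdot)$ are holomorphic near $-\omega$, so \eqref{evol} holds in a punctured disc around this point. If a holomorphic function on a disc centered at $-\omega$ is not identically zero, then its product with $e^{\gamma/(\lambda+\omega)}$, $\gamma\ne0$, has an essential singularity. Since $s_{11}\not\equiv0$, the $(1,1)$ entry of \eqref{evol} forces $X_+=X_-=:X$. By Lemma~\ref{medium}, $X(x)\neq0$ for some $x$, and then the off-diagonal entries force $s_{12}(0,\cdot)=s_{21}(0,\cdot)=0$. Therefore $s=\diag(a,a^{-1})$, where $a(\lambda)$ does not depend on $x$. We put $\eta_0=X'$.

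\emph{Step 2: the Darboux matrix.} The function $a$ equals $s_{11}$ in the upper half-plane and $1/s_{22}$ in the lower one. It is thus rational with $a(\infty)=1$. So $a=A/B$, where $A$ and $B$ are monic of the same degree $n$, with zeros in the upper and the lower half-plane respectively. Each column of
\begin{equation}\label{TJ}
T:=J_+\diag(A,B)\,e^{i\lambda t\sigma_3}=J_-\diag(B,A)\,e^{i\lambda t\sigma_3}
\end{equation}
extends to one half-plane by the first expression and to the other by the second. Hence $T$ is entire and $\lambda^{-n}T\to I$, so $T$ is a monic polynomial of degree $n$. By Step 1, $\Psi=Te^{\theta\sigma_3}$ solves \eqref{lax} for real $\lambda\ne-\omega$, and therefore for all $\lambda\neq-\omega$.

Let $\zeta_j$ be a zero of $AB$ of multiplicity $m_j$. At $\zeta_j$ both columns of $\Psi$ are nonzero multiples of Jost columns, by \eqref{TJ}, while $\det\Psi=AB$ vanishes to order $m_j$. So at $(x,t)=(0,0)$ there is a germ $c_j$, unique modulo $(\lambda-\zeta_j)^{m_j}$, for which \eqref{cond} holds, and $c_j(\zeta_j)\neq0$. Since $\Psi_1-c_j\Psi_2$ solves \eqref{lax}, whose coefficients are holomorphic at $\zeta_j$, condition \eqref{cond} holds for all $(x,t)$.

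Suppose that a row $P$ of polynomials of degree less than $n$ satisfies the conditions \eqref{cond}. The determinant of $P$ and either row of $T$ is divisible by $AB$ and has degree less than $2n$, so it vanishes. As $\det T\not\equiv0$, we get $P=0$. This proves $\Delta\ne0$. The formulas \eqref{new} follow from $M=\Psi_t\Psi^{-1}$ and $N=\Psi_x\Psi^{-1}$. The profile is smooth, because locally $X'=\eta(x,t)/Y(x,X,t)$ for a fixed large $t$.

\emph{Step 3: uniqueness.} For any solution of the form \eqref{new}, Lemma~\ref{tail} gives $J_+=Ge^{-i\lambda t\sigma_3}$ and $J_-=\widetilde Ge^{-i\lambda t\sigma_3}$. So Step 2 returns the original $A$, $B$, $T$ and $c_j$, and it can be carried out at $x=0$ alone. The profile is $\eta_+$.
\end{proof}

\section{Localized solutions of the $PT$-symmetric NH-MB system}

We begin with the complex extension. Write $f^\sharp(\lambda)=f^{*}(\lambda^{*})$.

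\begin{proposition}\label{ptdata}
A localized solution with $\eta\not\equiv0$ satisfies \eqref{PT} if and only if $\eta_0(x)=-\eta_0^{*}(-x)$ and its eigenvalues form pairs $\zeta_j,\zeta_{\bar j}$ with
\begin{equation}\label{ptc}
\zeta_{\bar j}=\zeta_j^{*},\qquad m_{\bar j}=m_j,\qquad c_{\bar j}\,c_j^\sharp=\sigma.
\end{equation}
In the defocusing case $\sigma=1$ this forces $n=0$. In the focusing case $\sigma=-1$, all data satisfying \eqref{ptc} have $\Delta(0,t)\neq0$ for $t\in\R$.
\end{proposition}

\begin{proof}
Let $K=\left(\begin{smallmatrix}0&1\\\sigma&0\end{smallmatrix}\right)$. The profile $-\eta_0^{*}(-x)$ has the phase $-\theta^\sharp(-x,t)$. Conjugating \eqref{cond}, we see that $KT^\sharp(-x,t)K^{-1}$ is the Darboux matrix for this profile and the data $(\zeta_j^{*},m_j,\sigma/c_j^\sharp)$. By \eqref{new}, it generates the solution $(\sigma r^{*},\sigma q^{*},\sigma v^{*},\sigma u^{*},-\eta^{*})(-x,t)$. The first claim now follows from the uniqueness in Theorem~\ref{complete}.

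Let $\sigma=1$, so that $r=q^{*}$ at $x=0$. At an upper eigenvalue $\zeta_j$, the nonzero solution $\varphi=\Psi_1(0,\cdot,\zeta_j)$ decays at both ends. This contradicts
\[
(|\varphi_1|^2-|\varphi_2|^2)_t=2\Im\zeta_j\,(|\varphi_1|^2+|\varphi_2|^2).
\]

Let $\sigma=-1$. At $x=0$ we have $\theta^\sharp=-\theta$. If a row $(P_1,P_2)$ of degree less than $n$ satisfies \eqref{cond}, then so does $(P_2^\sharp,-P_1^\sharp)$, by \eqref{ptc}. Their determinant $-(P_1P_1^\sharp+P_2P_2^\sharp)$ is divisible by $AB$, so it vanishes. Taking $\lambda$ real gives $P_1=P_2=0$.
\end{proof}

Thus the focusing complex extension has solutions of every order on strips around $x=0$. The requirement that $\eta$ be real changes this completely.

\begin{theorem}\label{main}
Let $(E,p,\eta)$ be a localized solution of the $PT$-symmetric NH-MB system with $\eta\not\equiv0$ and $E\not\equiv0$. Then $\sigma=-1$, the profile $\eta_0$ is real and odd, the data satisfy \eqref{ptc}, and the following holds.

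\smallskip\noindent
\textup{\textbf{Case 1:}} $\varepsilon_2\ne0$ or $\varepsilon_1\omega\neq0$. Then $n=1$, and the eigenvalue $\lambda_1=\xi+i\nu$, $\nu>0$, satisfies
\begin{equation}\label{curve}
\Im\Omega(\lambda_1)=0,\qquad\text{that is,}\qquad\varepsilon_1\xi=2\varepsilon_2(3\xi^2-\nu^2).
\end{equation}
With $R=(\xi+\omega)^2+\nu^2$, $F=2\nu\big(t-t_0+X(x)/R\big)$ and real constants $t_0,\chi$,
\begin{equation}\label{sol}
\begin{gathered}
E=2\nu\exp\Big(i\chi+2\Omega(\lambda_1)x-2i\xi t+\frac{2i(\xi+\omega)X(x)}{R}\Big)\sech F,\\
p=-\frac{i\eta_0}{R}\,(\xi+\omega+i\nu\tanh F)\,E,\qquad \eta=\eta_0\Big(1-\frac{2\nu^2}{R}\sech^2F\Big).
\end{gathered}
\end{equation}

\noindent
\textup{\textbf{Case 2:}} $\varepsilon_2=\omega=0$, $\varepsilon_1\ne0$. Up to a common constant phase, $E$ and $p$ are real. They are real exactly when the data are invariant under $\big(\zeta_j,c_j(\lambda)\big)\to\big(-\zeta_j^{*},c_j^\sharp(-\lambda)\big)$.

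\smallskip\noindent
\textup{\textbf{Case 3:}} $\varepsilon_1=\varepsilon_2=0$. There is no further condition, and $E$ is even in $x$.

\smallskip
Conversely, for every real odd profile, all these data give solutions with real $\eta$. In Cases 1 and 3 they are smooth on $\I\times\R$. In Case 2 they are smooth on a strip around $x=0$, and for every $n$ there are data for which they are smooth on $\I\times\R$.
\end{theorem}

Theorem~\ref{complete} and Proposition~\ref{ptdata} give the assertions which are common to the three cases, and $n\ge1$. In particular $X$ is real and even. Since $\eta=\eta_0y$ and $\eta_0$ are both odd in $x$,
\begin{equation}\label{even}
Y(x,X(x),t)=Y(-x,X(x),t)\qquad\text{whenever }\eta_0(x)\neq0.
\end{equation}
We now treat the cases in turn.

\begin{proof}[Proof in Case 1]
Fix an open interval $\I_0\subset\I\setminus\{0\}$ on which $\eta_0\ne0$. Then $X$ is strictly monotone on $\I_0$. Collect the terms of \eqref{exp} in the form
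\[
Y\sim1+\sum_\rho Y^\pm_\rho(z,X,t)\,e^{\pm2i\rho t},
\]
where $Y_\rho^\pm$ is a polynomial in $t$, and $\rho$ is a sum of differences of an upper and a lower eigenvalue. Only finitely many $\rho$ have imaginary part below a given bound, and the functions $t^se^{2i\rho t}$ are linearly independent. So the coefficients of such an expansion are unique. By \eqref{even},
\begin{equation}\label{coef}
\text{the odd part in $z$ of every $Y_\rho^\pm$ vanishes at }(z,X)=(x,X(x)),\ x\in\I_0.
\end{equation}

Order the complex numbers first by the imaginary part and then by the real part. This order $\prec$ is compatible with addition, and every $\rho$ satisfies $\rho\succ0$. List the distinct upper eigenvalues as $\lambda_1\prec\lambda_2\prec\cdots$ and the lower ones as $\mu_1\succ\mu_2\succ\cdots$. By \eqref{ptc}, $\Im\lambda_1=-\Im\mu_1=:\nu$.

\medskip
\emph{Step 1: the leading exponent.} The least exponent is $\lambda_1-\mu_1$. It arises only from the product of the summands of $f^+$ and $g^+$ at $\lambda_1$ and $\mu_1$. The highest coefficient in $t$ of this product is a nonzero constant times $e^{-2(\Theta(\lambda_1)-\Theta(\mu_1))}$. Hence \eqref{coef} gives $\Omega(\lambda_1)=\Omega(\mu_1)$, that is,
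\begin{equation}\label{D}
-4\varepsilon_2(\lambda_1^2+\lambda_1\mu_1+\mu_1^2)+\varepsilon_1(\lambda_1+\mu_1)=0.
\end{equation}
The imaginary part of the left side is $-4\varepsilon_2\nu(\Re\lambda_1-\Re\mu_1)$. Therefore
\begin{equation}\label{pair}
\mu_1=\lambda_1^{*}\ \text{ if }\varepsilon_2\neq0,\qquad\qquad \mu_1=-\lambda_1\ \text{ if }\varepsilon_2=0.
\end{equation}
In both cases,
\begin{equation}\label{noother}
\Omega(\zeta)\neq\Omega(\lambda_1)\qquad\text{for all non-real }\zeta\neq\lambda_1,\mu_1.
\end{equation}
Indeed, $\Omega-\Omega(\lambda_1)$ is either a quadratic, or a real cubic whose third root is real.

\medskip
\emph{Step 2: $\lambda_1$ and $\mu_1$ are simple.} Let their multiplicities be $d+1$ and $d'+1$. The numerators in $f^+$ at $\lambda_1$ and in $g^+$ at $\mu_1$, divided by their values at these points, are
\[
e^{2i(t+\tau)(\zeta-\lambda_1)+b(\zeta-\lambda_1)^2+\cdots}\qquad\text{and}\qquad e^{-2i(t+\tau')(\zeta-\mu_1)+b'(\zeta-\mu_1)^2+\cdots}.
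\]
The omitted terms do not contain $t$, and
\[
\tau=\tau_0+i\Omega'(\lambda_1)z+\frac{X}{(\lambda_1+\omega)^2},\qquad
\tau'=\tau_0'+i\Omega'(\mu_1)z+\frac{X}{(\mu_1+\omega)^2}
\]
with constants $\tau_0,\tau_0'$. The quantities $b+\Omega''(\lambda_1)z$ and $b'-\Omega''(\mu_1)z$ are independent of $z$. Taking residues, we find that $Y^+_{\lambda_1-\mu_1}$ is a nonzero factor, independent of $z$ and $t$, times the polynomial
\[
\Big[(t+\tau)^d-\tfrac{d(d-1)}4\,b\,t^{d-2}+O(t^{d-3})\Big]\Big[(t+\tau')^{d'}-\tfrac{d'(d'-1)}4\,b'\,t^{d'-2}+O(t^{d'-3})\Big].
\]
Its coefficient of $t^{d+d'-1}$ is $d\tau+d'\tau'$. So \eqref{coef} gives
\begin{equation}\label{second}
d\,\Omega'(\lambda_1)+d'\,\Omega'(\mu_1)=0.
\end{equation}

If $\varepsilon_2\ne0$, then $d=d'$ by \eqref{ptc} and \eqref{pair}. By \eqref{D}, $\Omega'(\lambda_1)+\Omega'(\mu_1)=-4\varepsilon_2(\lambda_1-\mu_1)^2\neq0$. Hence $d=d'=0$.

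If $\varepsilon_2=0$, then $\Omega'(\mu_1)=-\Omega'(\lambda_1)\ne0$, and \eqref{second} gives $d=d'$. Suppose that $d\ge1$. The coefficient of $t^{2d-2}$ is
\[
d\,\tau\tau'+\tfrac{d(d-1)}2(\tau+\tau')^2-\tfrac{d(d-1)}4(b+b').
\]
Here $\tau+\tau'$ and $b+b'$ are independent of $z$. The odd part of $\tau\tau'$ is
\[
i\Omega'(\lambda_1)\,z\,\Big[\tau_0'-\tau_0+X\Big(\frac1{(\omega-\lambda_1)^2}-\frac1{(\omega+\lambda_1)^2}\Big)\Big].
\]
Since $X$ is not constant on $\I_0$, \eqref{coef} forces $\omega=0$. This is excluded in Case 1, so again $d=d'=0$.

\medskip
\emph{Step 3: there is no second eigenvalue.} Suppose that $n\ge2$. By Step 2, $\lambda_2$ and $\mu_2$ exist. Let $\rho$ be the smaller of $\lambda_2-\mu_1$ and $\lambda_1-\mu_2$. The terms of \eqref{exp} which involve only $\lambda_1$ and $\mu_1$ do not depend on $z$, by Steps 1 and 2. Every other term has an exponent $\succ\rho$, except for one or both of the two terms of $2f^\pm g^\pm$ which belong to the pairs $(\lambda_2,\mu_1)$ and $(\lambda_1,\mu_2)$. Put $k_j=\lambda_j+\omega$ and $l_j=\mu_j+\omega$. The highest coefficients in $t$ of these two terms are $C_j^\pm e^{\mp(2\kappa_jz+\gamma_jX)}$, $j=1,2$, where $C_j^\pm\ne0$ are constants and
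\begin{gather*}
\kappa_1=\Omega(\lambda_2)-\Omega(\mu_1),\qquad \kappa_2=\Omega(\lambda_1)-\Omega(\mu_2),\\
\gamma_1=2i\Big(\frac1{k_2}-\frac1{l_1}\Big),\qquad \gamma_2=2i\Big(\frac1{k_1}-\frac1{l_2}\Big).
\end{gather*}
By \eqref{noother}, $\kappa_1\kappa_2\neq0$, so neither coefficient can satisfy \eqref{coef} on its own. Hence both terms have the exponent $\rho$ and the same degree in $t$, and on $\I_0$
\begin{equation}\label{two}
C_1^\pm e^{\mp\gamma_1X(x)}\sinh2\kappa_1x+C_2^\pm e^{\mp\gamma_2X(x)}\sinh2\kappa_2x=0.
\end{equation}
The two signs in \eqref{two} come from the two tails. Eliminating the hyperbolic sines between the two equations shows that $e^{2(\gamma_1-\gamma_2)X(x)}$ is constant on $\I_0$. Therefore $\gamma_1=\gamma_2$.

Now $k_2-l_1=k_1-l_2=\rho$, and $\gamma_1=\gamma_2$ means that $k_2l_1=k_1l_2$. The pairs $\{k_2,-l_1\}$ and $\{k_1,-l_2\}$ have the same sum and product, so they coincide. Since $k_1\neq k_2$, we obtain
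\[
l_1=-k_1,\qquad l_2=-k_2.
\]
If $\varepsilon_2=0$, then $l_1=-k_1$ and \eqref{pair} give $\omega=0$, which is excluded.

If $\varepsilon_2\neq0$, they give $k_1=i\nu$. By \eqref{two}, $\sinh2\kappa_1x$ and $\sinh2\kappa_2x$ are proportional on $\I_0$, so $\kappa_1=\pm\kappa_2$. Write $\Omega=\sum_{j=0}^3\Omega_jk^j$ with $k=\lambda+\omega$, where $\Omega_3=-4\varepsilon_2\neq0$. The equality $\Omega(\lambda_1)=\Omega(\mu_1)$ reads $\Omega_1=\Omega_3\nu^2$. It follows that
\[
\kappa_1+\kappa_2=2\Omega_3k_2(k_2^2-k_1^2),\qquad \kappa_1-\kappa_2=2\Omega_2(k_2^2-k_1^2).
\]
As $k_1$ and $k_2$ are distinct points of the upper half-plane, the first expression is not zero. Hence $\Omega_2=0$, and $\Omega'=\Omega_3(3k^2+\nu^2)$ has no real zero. But $\Omega'$ vanishes at $\lambda=0$. This contradiction proves that $n=1$.

Thus $\mu_1=\lambda_1^{*}$, and Step 1 gives \eqref{curve}. Substituting $c_2^{-1}=-c_1^{*}$ into \eqref{one} yields \eqref{sol}. Conversely, under \eqref{curve} these data give \eqref{sol}, which is smooth and has real $\eta$.
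\end{proof}

\begin{proof}[Proof in Case 2]
We first show that $Y_z(0,0,t)=0$. Fix $t$, and put
\[
H(z,X)=Y(z,X,t)-Y(-z,X,t),\qquad x_0=\inf\{x>0:\eta_0(x)\neq0\}.
\]
By \eqref{even}, $H(x_j,X(x_j))=0$ for a sequence $x_j>x_0$ tending to $x_0$. If $x_0=0$, the claim follows because $H/z$ is holomorphic near the origin. If $x_0>0$, then $X=0$ on $[-x_0,x_0]$, so the smooth function $X$ vanishes to infinite order at $x_0$. The function $H(\cdot,0)$ is analytic near $[-x_0,x_0]$, and $H(x_j,0)=O(|x_j-x_0|^s)$ for every $s$. Hence $H(\cdot,0)\equiv0$, and the claim follows again.

At $X=0$ and $\lambda=0$ write $\Gamma=\left(\begin{smallmatrix}Y&-\hat u\\-\hat v&-Y\end{smallmatrix}\right)$. The proof of Theorem~\ref{darboux}, with the zero profile, gives $\Gamma_t=[Q,\Gamma]$ and $\Gamma_z=[N^+(0),\Gamma]$. Thus
\[
\hat u_t=2qY,\qquad \hat v_t=-2rY,\qquad Y_z=\frac{\varepsilon_1}2(q_t\hat v+r_t\hat u)=\frac{\varepsilon_1}2(q\hat v+r\hat u)_t.
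\]
By the decay in $t$, we get $q\hat v+r\hat u=0$ at $z=0$. There $T=KT^\sharp K^{-1}$, so $r=-q^{*}$ and $\Gamma$ is Hermitian. Consequently $q\hat u^{*}$ is real, and so is $\hat u^{*}\hat u_t=2Yq\hat u^{*}$. All these functions are real-analytic in $t$, and $\hat u\not\equiv0$ because $q\not\equiv0$ and $Y\to1$. Hence $\hat u$ is a constant multiple of a real function, and so is $q(0,\cdot)=\hat u_t/(2Y)$.

Multiplication of $E$ and $p$ by a constant phase preserves \eqref{PTsys}, so we may assume that $q(0,\cdot)$ and $r(0,\cdot)$ are real. In Case 2 the system \eqref{sys} has real coefficients. Complex conjugation maps a solution to a solution with the same real profile, and it replaces $T(\lambda)$ by $(-1)^nT^\sharp(-\lambda)$. On the data it acts by $(\zeta_j,c_j(\lambda))\to(-\zeta_j^{*},c_j^\sharp(-\lambda))$. By Theorem~\ref{complete}, three conditions are therefore equivalent: $q(0,\cdot)$ and $r(0,\cdot)$ are real; the data are invariant; the whole solution, including $\eta$, is real. This proves the classification and its converse. A strip of smoothness exists by Proposition~\ref{ptdata} and Theorem~\ref{darboux}.

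Finally, take simple eigenvalues $\pm i\nu_1,\dots,\pm i\nu_n$ and real $c_j$ satisfying \eqref{ptc}. These data are invariant. At $x=0$ we have $\Res w_{\bar j}=-(\Res w_j)^{*}$. So we can choose the signs of the $c_j$ to put all residues in $i\R_+$, and Lemma~\ref{positive} gives $\Delta\ne0$ everywhere.
\end{proof}

\begin{proof}[Proof in Case 3]
Here $\Omega=0$, so $\theta$ and $T$ are even in $x$. Hence $E$ is even and $\eta=\eta_0y$ is odd, and then $\eta$ is real by \eqref{PT}. Since $\theta^\sharp=-\theta$ for all $x$, the last argument in the proof of Proposition~\ref{ptdata} gives $\Delta\ne0$ everywhere.
\end{proof}

For $\eta_0=x$, the solution \eqref{sol} is the focusing soliton of \cite[Section 4]{ALZ}. The constraint (4.4) there should be read as \eqref{curve}. Theorem~\ref{main} shows that in Case 1 no multi-soliton accompanies this solution. The $n$-fold transforms of the same seed with $n\geq2$ solve only the complex extension, whatever eigenvalues are chosen.

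\section{Localized solutions of the reverse space-time NH-MB system}

The transformation used for this system in \cite{ALZ} has the leading coefficient $\sigma_3$ and two opposite eigenvalues. With the monic matrix of section 3, the eigenvalues need not be related. Fix $c$ with $c^2=-\sigma$.

\begin{theorem}\label{rst}
The localized solutions of the reverse space-time NH-MB system with $\eta\not\equiv0$ are exactly the solutions \eqref{new} for which $\eta_0\not\equiv0$ is even, each germ $c_j$ is the constant $c$ or $-c$, and $\Delta\neq0$ on $\I\times\R$. For each such solution, the eigenvalues with $c_j=c$ have total multiplicity $n$.
\end{theorem}

\begin{proof}
Let $K=\left(\begin{smallmatrix}0&1\\-\sigma&0\end{smallmatrix}\right)$. The profile $\eta_0(-x)$ has the phase $-\theta(-x,-t)$. By \eqref{cond}, $KT(-x,-t)K^{-1}$ is the Darboux matrix for this profile and the data $(\zeta_j,m_j,-\sigma/c_j)$. It generates the solution $(\sigma r,\sigma q,\sigma v,\sigma u,\eta)(-x,-t)$. By Theorem~\ref{complete}, \eqref{RST} holds if and only if $\eta_0$ is even and $c_j^2=-\sigma$ modulo $(\lambda-\zeta_j)^{m_j}$. The latter means that $c_j\equiv\pm c$.

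At the origin $\theta=0$. For a row $(P_1,P_2)$ of degree less than $n$, condition \eqref{cond} then says that $P_1\mp cP_2$ vanishes to order $m_j$ at the eigenvalues with $c_j=\pm c$. These two interpolation problems have only the zero solution exactly when each contains $n$ conditions.
\end{proof}

For $n=1$, Eq.~\eqref{one} with $c_1=-c_2=c$ gives
\begin{equation}\label{rstone}
E=\frac{i(\lambda_1-\mu_1)}{c}\,e^{\theta(\lambda_1)+\theta(\mu_1)}\sech F,\qquad F=\theta(\lambda_1)-\theta(\mu_1),
\end{equation}
and $p=\sigma u$ and $\eta$ are as in \eqref{one}. Here $\lambda_1$ and $\mu_1$ are arbitrary points of the upper and lower half-planes. Since $F(0,t)=-i(\lambda_1-\mu_1)t$ is purely imaginary only at $t=0$, this soliton is smooth on a strip around $x=0$.

Solutions of every order exist. It suffices to take $\sigma=-1$, because $(E,p)\to(iE,-ip)$ reverses the sign of $\sigma$. For arbitrary $\alpha,\beta,\omega$, choose conjugate pairs of eigenvalues, of any multiplicities, with $c_j=-c_{\bar j}=\pm1$. At $x=0$ the last argument in the proof of Proposition~\ref{ptdata} applies, so the solution is smooth on a strip. If $\omega=0$, $\beta\in\R$, $\alpha\in i\R$ and $\eta_0$ is real and even, we can take any simple eigenvalues $i\nu_1,\dots,i\nu_n,-i\nu_1',\dots,-i\nu_n'$ and choose the signs $c_j=\pm1$ as in Lemma~\ref{positive}. This gives $n$-solitons which are smooth on all of $\I\times\R$, including the case $\I=\R$. When the sets $\{\nu_j\}$ and $\{\nu_j'\}$ differ, their spectrum is not invariant under conjugation, so they do not satisfy the local reduction $r=-q^{*}$.

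\section{Conclusions}

We have determined all localized solutions with $\eta\not\equiv0$ of both NH-MB systems. The pole of the Lax pair at $\lambda=-\omega$ rules out reflection for exponentially decaying fields, and this makes the Darboux transformation complete. For the $PT$-symmetric system, the reality of the inversion leaves only the single soliton \eqref{sol}, unless $\varepsilon_2=\varepsilon_1\omega=0$. This condition is sharp, since globally smooth multi-solitons of every order exist whenever it holds. For the reverse space-time system, the eigenvalues are unrelated and each germ $c_j$ reduces to a sign.

Some questions remain. Our arguments use exponential decay, and they do not cover fields which decay more slowly or the plane wave backgrounds considered in \cite{ALZ}. They also do not cover $\eta\equiv0$, where the medium decouples. In Case 2 of Theorem~\ref{main} and in Theorem~\ref{rst}, smoothness on a prescribed strip is expressed by $\Delta\neq0$. It would be interesting to turn this into a necessary and sufficient condition on the eigenvalues and the germs.

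\begin{thebibliography}{99}

\bibitem{AKNS} M. J. Ablowitz, D. J. Kaup, A. C. Newell, H. Segur, The inverse scattering transform---Fourier analysis for nonlinear problems, Stud. Appl. Math. 53 (1974), 249--315.

\bibitem{AM13} M. J. Ablowitz, Z. H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. 110 (2013), 064105.

\bibitem{AM17} M. J. Ablowitz, Z. H. Musslimani, Integrable nonlocal nonlinear equations, Stud. Appl. Math. 139 (2017), 7--59.

\bibitem{Yang} J. Yang, General $N$-solitons and their dynamics in several nonlocal nonlinear Schr\"odinger equations, Phys. Lett. A 383 (2019), 328--337; arXiv:1712.01181.

\bibitem{CDLZ} K. Chen, X. Deng, S. Lou, D. Zhang, Solutions of local and nonlocal equations reduced from the AKNS hierarchy, arXiv:1710.10479.

\bibitem{CCF} J. Cen, F. Correa, A. Fring, Integrable nonlocal Hirota equations, J. Math. Phys. 60 (2019), 081508.

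\bibitem{ZZZX} Y. Zhuang, Y. Zhang, H. Zhang, P. Xia, Multi-soliton solutions for the three types of nonlocal Hirota equations via Riemann--Hilbert approach, Commun. Theor. Phys. 74 (2022), 115004.

\bibitem{PN} K. Porsezian, K. Nakkeeran, Optical soliton propagation in an erbium doped nonlinear light guide with higher order dispersion, Phys. Rev. Lett. 74 (1995), 2941--2944.

\bibitem{LHP} C. Li, J. He, K. Porsezian, Rogue waves of the Hirota and the Maxwell-Bloch equations, Phys. Rev. E 87 (2013), 012913.

\bibitem{ALZ} L. An, C. Li, L. Zhang, Darboux transformations and solutions of nonlocal Hirota and Maxwell-Bloch equations, arXiv:2102.07151.

\bibitem{NM} G. Neugebauer, R. Meinel, General $N$-soliton solution of the AKNS class on arbitrary background, Phys. Lett. A 100 (1984), 467--470.

\bibitem{Zhang} B.-Y. Zhang, Unique continuation for the Korteweg--de Vries equation, SIAM J. Math. Anal. 23 (1992), 55--71.

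\bibitem{ART} I. Alvarez-Romero, G. Teschl, On uniqueness properties of solutions of the Toda and Kac--van Moerbeke hierarchies, Discrete Contin. Dyn. Syst. 37 (2017), 2259--2264.

\bibitem{LM} S. Li, P. D. Miller, On the Maxwell-Bloch system in the sharp-line limit without solitons, arXiv:2105.13293.

\bibitem{Li} S. Li, On zero-background solitons of the sharp-line Maxwell-Bloch equations, arXiv:2402.02166.

\bibitem{APT} M. J. Ablowitz, B. Prinari, A. D. Trubatch, Discrete and Continuous Nonlinear Schr\"odinger Systems, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
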